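# The instability of westward modons on the β-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modons of Larichev and Reznik are explicit travelling vortex dipoles of the quasi-geostrophic equation on the β-plane. Their stability has been disputed since the 1980s: simulations show that westward modons turn away from their path, while several published arguments asserted stability. We settle the question for westward modons, for all values of the parameters. The linearized operator has exactly one unstable eigenvalue, which is real and simple, and we find its asymptotics as $\beta\to0$. We then prove that every westward modon is nonlinearly orbitally unstable, and that it is nonlinearly orbitally stable under perturbations that respect its mirror symmetry.

## 1. Introduction

### 1.1. Dipolar vortices in planetary flows

On a rotating planet, an isolated eddy usually loses its energy by radiating Rossby waves. A pair of counter-rotating vortices can avoid this by propelling itself along a circle of latitude at a speed that no Rossby wave attains. Stern [St] called such structures *modons*, and Larichev and Reznik [LR] found the basic explicit family. Modons serve as models of ocean eddies [FLMR], of atmospheric blocking [Mc], and of drift vortices in magnetized plasmas [MKT]. In each case, their relevance depends on whether they survive small disturbances.

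### 1.2. The quasi-geostrophic equation on the β-plane

Let $x$ point east and $y$ north. The equivalent-barotropic, or Charney–Hasegawa–Mima, equation on $\mathbb R^2$ is
$$
\partial_t\zeta+\{\psi,\zeta\}+\beta\,\partial_x\psi=0,\qquad \zeta=\Delta\psi-\kappa^2\psi, \tag{$\mathcal E_\beta$}
$$
where $\{f,g\}=f_xg_y-f_yg_x$. Here $\beta>0$ is the gradient of the Coriolis parameter and $1/\kappa$ is the deformation radius. We set $G=(\kappa^2-\Delta)^{-1}$, so that $\psi=-G\zeta$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2$.

Initial data in $H^\infty=\bigcap_sH^s$ generate unique global solutions in this class [GH], which we call *smooth solutions*. They transport the potential vorticity $q=\zeta+\beta y$. They conserve the enstrophy $\|\zeta\|^2$ and the energy
$$
\|\zeta\|_E^2=\langle G\zeta,\zeta\rangle=\int|\nabla\psi|^2+\kappa^2\psi^2 .
$$
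The equation is invariant under translations and preserves oddness in $y$.

### 1.3. Modons and their stability

By scaling, we normalize the radius of the modon to $1$. Let $B$ be the unit disc and $(r,\theta)$ polar coordinates. Choose a speed $c$ with
$$
p^2:=\kappa^2+\beta/c>0,\qquad p>0 .
$$
Thus either $c>0$ (*eastward*) or $c<-\beta/\kappa^2$ (*westward*). Let $j_1\approx3.83$ and $j_2\approx5.14$ be the first positive zeros of the Bessel functions $J_1$ and $J_2$. There is a unique $k=k(p)\in(j_1,j_2)$ such that
$$
-\frac{J_2(k)}{kJ_1(k)}=\frac{K_2(p)}{pK_1(p)}=:\sigma. \tag{1.1}
$$
Define $\Psi=cR(r)\sin\theta$, where
$$
R(r)=\frac{p^2}{k^2}\Big(\frac{J_1(kr)}{J_1(k)}-r\Big)\quad(r\le1),\qquad R(r)=r-\frac{K_1(pr)}{K_1(p)}\quad(r\ge1).
$$
Put $\psi_0=\Psi-cy$, $\zeta_0=\Delta\psi_0-\kappa^2\psi_0$ and $q_0=\zeta_0+\beta y$. Then
$$
q_0=-a\Psi,\qquad a=\begin{cases}\Lambda:=k^2+\kappa^2&\text{in }B,\\ b:=-\beta/c&\text{outside }B.\end{cases} \tag{1.2}
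$$
Hence $\zeta_0(x-ct,y)$ solves $(\mathcal E_\beta)$. This is the **modon**. The function $\zeta_0$ is Lipschitz, decays exponentially, and is even in $x$ and odd in $y$. Since $J_1(kr)/r$ decreases on $(0,1)$ and $J_1(k)<0$, we have $R<0$ on $(0,1)$. For $r>1$, $R$ is positive and increasing. The modon is westward exactly when $b>0$.

The following is known about its stability.

- **Numerical and formal results.** Makino, Kamimura and Taniuti [MKT] observed that a tilted eastward modon oscillates about its path, whereas a tilted westward modon leaves it. Nycander and Isichenko [NI] explained this by a formal adiabatic theory; see also [HLN]. A slower, oscillatory instability of some eastward modons was found numerically in [DSB].
- **Energy methods.** Stability was asserted in several papers, among them [LS]. These proofs were refuted by Nycander [N] and by Muzylev and Reznik [MR]. The second variation of the energy is indefinite, and its spectrum was studied further by Swaters [Sw]. Indefiniteness alone does not decide stability.
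- **Rigorous results for $\beta=0$.** Orbital stability under odd perturbations was proved by Abe and Choi [AC] for the Lamb–Chaplygin dipole ($\kappa=0$), and by Lai, Qin and Zhan [LQZ] for its analogue with $\kappa>0$. The Lamb–Chaplygin dipole without symmetry is studied in [LSZ].

To our knowledge, for $\beta>0$ there is no proof of stability or of instability for any modon. Proofs of spectral instability for non-parallel ideal flows are scarce in general; the recent one for the Taylor–Green vortex [CCDV] is computer-assisted.

**Main question.** *Which westward modons are unstable, and to which perturbations?*

### 1.4. Main results: linear aspects

In the frame moving with the modon, the linearized equation is $\partial_t\omega=\mathcal L\omega$, with
$$
\mathcal L\omega=-\{\Psi,\omega\}+\{G\omega,q_0\}\qquad\text{on }L^2(\mathbb R^2).
$$

**Theorem 1.1.** *Let $\beta,\kappa>0$ and $c<-\beta/\kappa^2$. The spectrum of $\mathcal L$ off the imaginary axis consists of two algebraically simple real eigenvalues $\pm\gamma$, with $\gamma>0$. Their eigenfunctions are even in $y$.*

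The unstable mode therefore breaks the symmetry of the modon. The profile $\psi_0$ depends only on $p$ and $c$, so we may keep it fixed while letting $\beta$ tend to zero.

**Theorem 1.2.** *Fix $p>0$ and $c<0$, and let $\kappa^2=p^2-\beta/c$. Put $s=pK_2(p)/K_1(p)$. Then*
$$
\lim_{\beta\to0^+}\frac{\gamma^2}{\beta|c|}=\frac{k^2}{(k^2+p^2)(s+p^2/4)} .
$$

This justifies a square-root law of the kind obtained formally in [NI]. The right-hand side tends to $1/2$ as $p\to0$.

#### 1.4.1. Ideas of the proof

We adapt the strategy used by Constantin, Germain, Lin and Zhu [CGLZ] for the 3-jet on a rotating sphere. They write the linearization in a moving frame as a Hamiltonian system $JL$. Conservation laws and parity reduce the number of negative directions of $L$ to one in each relevant class. The index formula of Lin and Zeng [LZ] then shows that this direction produces instability unless a neutral mode accounts for it.

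For a westward modon, $L$ has three negative directions. We remove two of them with the circulation and the enstrophy inside $B$, which play the role that angular momentum plays in [CGLZ]. The required signs come from differentiating the modon with respect to its latitude and its radius, as in the slope conditions for solitary waves [GSS]. Neutral modes of nonzero frequency enter the index formula in pairs, so only a zero mode could account for the remaining direction, and we show that there is none. For Euler flows, the principle that an odd index yields a real eigenvalue goes back to Lin [L1].

#### 1.4.2. Mechanism causing instability

At $\beta=0$, a tilt of the dipole and a northward displacement form a Jordan block at the origin. A tilt has negative energy with respect to $L$. For a westward modon, a displacement at fixed circulation acquires positive energy, approximately $\pi\beta|c|$. Since the two signs are opposite, the block splits along the real axis. Section 3 makes this precise.

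### 1.5. Main results: nonlinear aspects

**Theorem 1.3 (Orbital instability).** *For every westward modon there are $\varepsilon_0,C>0$ with the following property. For every small $\delta>0$, there exist a smooth solution $\zeta$ of $(\mathcal E_\beta)$ and a time $t_1\in(0,C|\ln\delta|]$ such that*
$$
\|\zeta(0)-\zeta_0\|_{H^1}\le\delta,\qquad \inf_{\xi\in\mathbb R^2}\|\zeta(t_1)-\zeta_0(\cdot-\xi)\|_E\ge\varepsilon_0 .
$$

**Theorem 1.4 (Orbital stability under symmetric perturbations).** *For every westward modon there are $\delta_0,C>0$ with the following property. If a smooth solution $\zeta$ is odd in $y$ and $\|\zeta(0)-\zeta_0\|\le\delta_0$, then*
$$
\sup_{t\in\mathbb R}\ \inf_{x_0\in\mathbb R}\|\zeta(t)-\zeta_0(\cdot-(x_0,0))\|\le C\|\zeta(0)-\zeta_0\| .
$$

Our results do not cover eastward modons. For these, $a$ changes sign and the energy has infinitely many directions of each sign. Nor do we treat the shielded dipoles given by the higher roots of (1.1).

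### 1.6. Organization of the article

Section 2 sets up the Hamiltonian structure and counts negative directions. Section 3 proves Theorems 1.1 and 1.2. Sections 4 and 5 prove Theorems 1.3 and 1.4.

## 2. Hamiltonian structure and negative directions

From now on the modon is westward, and $\Lambda_0:=\Lambda-b=k^2+p^2$.

### 2.1. Hamiltonian structure and the index formula

Let $D=\{\Psi,\cdot\}$. Its vector field is bounded, Lipschitz and divergence-free, so $D$ is skew-adjoint on $L^2$. The disc $B$ is invariant under the flow, so $D$ commutes with multiplication by $a$. By (1.2), $\mathcal L\omega=-D(\omega-aG\omega)$. In the variable $f=\omega/\sqrt a$, the linearized equation becomes
$$
\partial_tf=JLf,\qquad J=-D,\qquad L=1-\sqrt a\,G\sqrt a .
$$

We write $n^-$ for the number of negative eigenvalues, and use the following case of [LZ, Theorem 2.3].

**Index formula.** *Let $J$ be skew-adjoint on a real Hilbert space. Let $L$ be bounded and self-adjoint, with essential spectrum in $(0,\infty)$. Then*
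$$
k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=n^-(L). \tag{2.1}
$$
*Here $k_r$ and $k_c$ are the total algebraic multiplicities of the eigenvalues of $JL$ in $(0,\infty)$ and in the open first quadrant. The integer $k_i^{\le0}$ counts the nonpositive dimensions of $\langle L\cdot,\cdot\rangle$ on the generalized eigenspaces of eigenvalues in $i(0,\infty)$. The integer $k_0^{\le0}$ counts them on the generalized kernel of $JL$ modulo $\ker L$.*

Let $Y^+$ and $Y^-$ be the functions in $L^2$ that are even and odd in $y$. Split $Y^\pm=Y_e^\pm\oplus Y_o^\pm$ according to parity in $x$. The operator $L$ preserves these four classes. The operator $D$ preserves parity in $y$ and reverses parity in $x$.

**Lemma 2.1.** *The essential spectrum of $L$ lies in $[p^2/\kappa^2,1]$. There is a radial function $F$, positive for $r>0$, for which the following table holds.*

| class | angular harmonics | $n^-(L)$ | $\ker L$ |
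|---|---|---|---|
| $Y_e^+$ | $\cos2j\theta$ | 1 | $\mathbb R\sqrt aF\cos2\theta$ |
| $Y_o^+$ | $\cos(2j+1)\theta$ | 1 | $0$ |
| $Y_e^-$ | $\sin(2j+1)\theta$ | 1 | $0$ |
| $Y_o^-$ | $\sin2j\theta$ | 0 | $\mathbb R\sqrt aF\sin2\the$ |

*The same is true in the limiting case $b=0$, $\kappa=p$.*

*Proof.* Let $W=G^{1/2}\sqrt a$. Then $L=1-W^*W$ and $1-WW^*=G^{1/2}HG^{1/2}$, where
$$
H=-\Delta+\kappa^2-a=-\Delta-k^2\mathbf 1_B+p^2\mathbf 1_{B^c}.
$$
The operators $W^*W$ and $WW^*$ have the same nonzero spectrum, and $WW^*-bG$ is compact. This gives the essential spectrum. It also shows that $\ker L=\sqrt a\ker H$, and that $n^-(L)=n^-(H)$ in each class. Let $H_j$ be the restriction of $H$ to the $j$-th angular harmonic.

Set $F=J_2(kr)/J_2(k)$ for $r\le1$ and $F=K_2(pr)/K_2(p)$ for $r\ge1$. Relation (1.1) says that $F$ is $C^1$, so $H_2F=0$. Since $k<j_2$, $F$ is positive and is the ground state of $H_2$. Comparing the centrifugal terms, we see that $H_j>0$ for $j\ge3$, and that $H_0$ and $H_1$ each have a negative eigenvalue.

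It remains to show that $H_0$ has only one eigenvalue in $(-\infty,0]$, since the same then holds for $H_1$ by min-max. The regular solution of $H_0h=0$ is $h=J_0(kr)/J_0(k)$ for $r\le1$. It has exactly one zero there, because $k$ lies between the first two zeros of $J_0$. From $J_0+J_2=2J_1/k$ and (1.1),
$$
\frac{J_0(k)}{kJ_1(k)}=\frac2{k^2}+\sigma>\frac{K_0(p)}{pK_1(p)}>0 .
$$
Therefore $h'(1)=-kJ_1(k)/J_0(k)>-pK_1(p)/K_0(p)$. For $r>1$, it follows that $h$ contains a positive multiple of $I_0(pr)$ and that $h/K_0(pr)$ increases. So $h$ has no further zero and is not in $L^2$. Sturm's oscillation theorem concludes the proof. ∎

### 2.2. Conserved quantities

Every element of $\ker D$ gives a linear conserved quantity. Let
$$
X=(\ker D)^\perp=\overline{\operatorname{Ran}D},\qquad X^\pm=X\cap Y^\pm,\qquad X^\pm_{e,o}=X\cap Y^\pm_{e,o}.
$$
The space $X$ is the orthogonal sum of its four parity components.

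**Lemma 2.2.** *The functions $\mathbf 1_B$, $q_0\mathbf 1_B$ and $\Psi^2\mathbf 1_B$ belong to $\ker D$. Every element of $\ker D$ vanishes outside $B$ and is even in $x$. Consequently,*
$$
X_o^\pm=Y_o^\pm,\qquad \sqrt aF\cos2\theta\notin X .
$$

*Proof.* The kernel of $D$ consists of the $L^2$ functions invariant under the flow, which gives the first assertion.

Outside $B$, almost every streamline is an unbounded curve $R(r)\sin\theta=\text{const}$, traversed in infinite time. An invariant $L^2$ function must vanish there. In $B$, almost every point lies on a closed streamline with $\Psi\ne0$. Where $r$ is maximal on this curve, we have $\partial_\theta\Psi=0$, that is, $x=0$. The streamline thus meets its mirror image under $x\mapsto-x$, and so coincides with it. Hence invariant functions are even in $x$.

Finally, $\int_B\Psi^2F\cos2\theta\ne0$, because $\int_0^{2\pi}\sin^2\theta\cos2\theta\,d\theta=-\pi/2$. ∎

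### 2.3. Removal of two negative directions

Relation (1.2) can be written as $\zeta_0=-a\psi_0-c\Lambda_0y\mathbf 1_B$. Let $\partial$ be one of $\partial_x,\partial_y,\partial_\theta$. Since $\zeta_0$ is Lipschitz, differentiation produces no term on the circle. Also $G\partial\zeta_0=-\partial\psi_0$. Writing $f_x=\partial_x\zeta_0/\sqrt a$, and similarly $f_y$ and $f_\theta$, we obtain
$$
Lf_x=0,\qquad Lf_y=-\frac{c\Lambda_0}{\sqrt\Lambda}\mathbf 1_B,\qquad Lf_\theta=-\frac{c\Lambda_0}{\sqrt\Lambda}\,x\mathbf 1_B. \tag{2.2}
$$
In particular, $f_x$ spans the kernel of $L$ in $Y_o^-$, and $\mathcal L\partial_x\zeta_0=\mathcal L\partial_y\zeta_0=0$.

**Lemma 2.3.**

(i) *The function $f_y\in Y_e^+$ satisfies $\langle Lf_y,f_y\rangle=\pi\beta c\Lambda_0/\Lambda<0$.*

(ii) *There is $f_\varrho\in Y_e^-$ such that $Lf_\varrho$ is a multiple of $q_0\mathbf 1_B$ and $\langle Lf_\varrho,f_\varrho\rangle<0$.*

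*Proof.* (i) Since $q_0=0$ on $\partial B$, we have $\int_B\partial_y\zeta_0=-\pi\beta$. Now use (2.2).

(ii) We first show that
$$
0<\frac{pk'(p)}{k(p)}<1. \tag{2.3}
$$
Let $\Phi=F\cos2\theta$. The lowest eigenvalue of $H_2$ is zero for every $p$. Differentiating this identity gives $kk'\int_B\Phi^2=p\int_{B^c}\Phi^2$. On the other hand,
$$
k^2\int_B\Phi^2-p^2\int_{B^c}\Phi^2=\int|\nabla\Phi|^2>0 .
$$
These two relations imply (2.3).

Now fix $\beta,\kappa,c$, and consider the modon of radius $\varrho$. Put $P=\varrho p$ and $\nu=k(P)$. Its function $\Psi^\varrho$ is $\varrho\Psi_P(\cdot/\varrho)$, where $\Psi_P$ is the profile of Section 1.3 with $p$ replaced by $P$. It satisfies (1.2) with the disc $B_\varrho$, the same $b$, and
$$
\Lambda(\varrho)=\kappa^2+\nu^2/\varrho^2 .
$$
By (2.3), $\Lambda'<0$. The vorticity $\zeta^\varrho$ is jointly Lipschitz in $\varrho$ and the space variables, piecewise smooth, and exponentially decaying. It is therefore differentiable in $\varrho$ with values in $L^2$.

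Let $f_\varrho=\partial_\varrho\zeta^\varrho/\sqrt a$ at $\varrho=1$. Differentiating (1.2), and using that $q^\varrho$ vanishes on $\partial B_\varrho$, we get
$$
Lf_\varrho=\frac{\Lambda'}{\Lambda^{3/2}}\,q_0\mathbf 1_B,\qquad
\langle Lf_\varrho,f_\varrho\rangle=\frac{\Lambda'}{2\Lambda^2}\,\frac{d}{d\varrho}\int_{B_\varrho}(q^\varrho)^2\Big|_{\varrho=1}.
$$
It remains to show that the last derivative is positive. We use
$$
\int_0^1J_1(\nu r)^2r\,dr=\tfrac12(J_1^2-J_0J_2)(\nu),\qquad \int_0^1J_1(\nu r)r^2dr=\frac{J_2(\nu)}\nu .
$$
Together with (1.1), these give
$$
\int_0^1\Big(\frac{J_1(\nu r)}{J_1(\nu)}-r\Big)^2r\,dr=\frac34+3\sigma(P)+\frac{\nu^2\sigma(P)^2}2 .
$$
With $s(P)=P^2\sigma(P)$, it follows that
$$
\int_{B_\varrho}(q^\varrho)^2=\pi c^2\Big(1+\frac{\kappa^2\varrho^2}{\nu^2}\Big)^2\Big(\frac34P^4+3P^2s(P)+\frac12\nu^2s(P)^2\Big).
$$
By (2.3), both $\nu$ and $\varrho/\nu$ increase with $\varrho$. The function $s$ is positive and nondecreasing, since
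$$
s(P)=1-\frac{PK_1'(P)}{K_1(P)}=1+\min_{h(1)=1}\int_1^\infty\big(h'^2+(r^{-2}+P^2)h^2\big)\,r\,dr .
$$
Hence the derivative is strictly positive. ∎

**Proposition 2.4.**

(i) *The form $\langle L\cdot,\cdot\rangle$ is coercive on $X_e^+$. On $X_o^+$ it is nondegenerate and has exactly one negative direction.*

(ii) *On $\{f\in Y^-:\langle f,q_0\mathbf 1_B\rangle=0\}$, which contains $X^-$, the form is nonnegative and vanishes only on $\mathbb Rf_x$.*

*Proof.* Suppose that $n^-(L)=1$ in a class and that $\langle Lh,h\rangle<0$. Then the form is nonnegative on $\{f:\langle f,Lh\rangle=0\}$, and vanishes there only on $\ker L$. Because the essential spectrum is positive, the form is coercive on every closed subspace of this hyperplane that meets $\ker L$ trivially.

Apply this with $h=f_y$ in $Y_e^+$ and with $h=f_\varrho$ in $Y_e^-$. In both cases $Lh\in\ker D$, so $X$ lies in the hyperplane. The remaining assertions follow from Lemmas 2.1 and 2.2. ∎

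## 3. The unstable eigenvalue

### 3.1. Proof of Theorem 1.1

Write
$$
\mathcal L=\mathcal S+\mathcal C,\qquad \mathcal S=-D+\beta\partial_xG,\qquad \mathcal C\omega=\{G\omega,\zeta_0\}. \tag{3.1}
$$
The operator $\mathcal S$ is skew-adjoint. The operator $\mathcal C$ is compact, because $\nabla\zeta_0$ is bounded and decays at infinity. Thus the spectrum of $\mathcal L$ off $i\mathbb R$ consists of eigenvalues of finite multiplicity.

Generalized eigenfunctions of $JL$ for a nonzero eigenvalue lie in $\operatorname{Ran}D\subset X$. Let $\Pi_X$ be the orthogonal projection onto $X$. Since $J\Pi_X=J$, the restriction of $JL$ to $X^\pm$ is the product of the skew-adjoint operator $J|_{X^\pm}$ and the self-adjoint operator $\Pi_XL|_{X^\pm}$. We apply (2.1) on each of these spaces.

On $X^-$, the right-hand side of (2.1) is zero by Proposition 2.4(ii). So there is no unstable eigenvalue in this class.

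On $X^+$, the right-hand side is one. If $f\in X^+$ and $JLf=0$, then $Lf\perp X^+$. By Proposition 2.4(i) the form is nondegenerate on $X^+$, so $f=0$. Hence $k_0^{\le0}=0$, and
$$
k_r+2k_c+2k_i^{\le0}=1 .
$$
This forces $k_r=1$ and $k_c=0$. Finally, the reflection $x\mapsto-x$ anticommutes with $\mathcal L$, so $-\gamma$ is the only point of the spectrum in the open left half-plane. ∎

### 3.2. A variational formula for the growth rate

On $X_o^+$ the operator $L$ is invertible, and we denote its inverse by $L^{-1}$.

**Lemma 3.1.** *We have*
$$
\gamma^2=\min\left\{\frac{\langle LDg,Dg\rangle}{-\langle L^{-1}g,g\rangle}\ :\ g\in X_o^+\cap\operatorname{Dom}D,\ \ \langle L^{-1}g,g\rangle<0\right\}.
$$

*Proof.* Write a real unstable eigenfunction as $w+v$, with $w\in X_e^+$ and $v\in X_o^+$. Then
$$
\gamma w=-DLv,\qquad \gamma v=-DLw .
$$
In particular $w\neq0$, and skew-adjointness gives $-\langle Lv,v\rangle=\langle Lw,w\rangle>0$. So $g=Lv$ is admissible and gives the value $\gamma^2$.

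Let $g$ be any admissible function. The form cannot be negative definite on a two-dimensional subspace of $X_o^+$. Applying this to $v$ and $L^{-1}g$, we get
$$
\langle Lv,v\rangle\langle L^{-1}g,g\rangle\le\langle v,g\rangle^2 .
$$
Moreover $\gamma\langle v,g\rangle=\langle Lw,Dg\rangle$. The Cauchy–Schwarz inequality on $X_e^+$ gives
$$
\gamma^2\langle v,g\rangle^2\le\langle Lw,w\rangle\langle LDg,Dg\rangle .
$$
Combining the last two inequalities proves the lemma. ∎

### 3.3. Proof of Theorem 1.2

We use $b=\beta/|c|\to0$ as the parameter. The operator $D$ and the space $X$ do not depend on $b$. We write $L=L_b$; then $L_b\to L_0$ in norm, and $L_0-1$ is compact.

**Step 1. The energy of a tilt.** Let $g_0=\sqrt{\Lambda_0}\,x\mathbf 1_B$. At $b=0$ we have $\zeta_0=-\Lambda_0\Psi\mathbf 1_B$. Identity (2.2) still holds, with $f_\theta$ set equal to zero outside $B$, and reads $L_0f_\theta=-cg_0$. Therefore
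$$
m:=-\langle L_0^{-1}g_0,g_0\rangle=\frac1c\int_Bx\,\partial_\theta\zeta_0=-\frac{\Lambda_0}c\int_By\Psi=\frac{\pi\Lambda_0}{k^2}\Big(s+\frac{p^2}4\Big)>0 .
$$
We must prove that $\gamma^2/b\to\pi c^2/m$.

**Step 2. The energy of a displacement.** Let $M_b=\Pi_XL_b|_{X_e^+}$ and
$$
e_b=f_y+\frac{\beta}{\sqrt\Lambda}\mathbf 1_B=\sqrt\Lambda\,D(x\mathbf 1_B)-\sqrt b\,\partial_y\psi_0\,\mathbf 1_{B^c}.
$$
By Lemma 2.2, $e_b\in X_e^+$. Moreover $e_b\to e_0:=Dg_0$. Since $L_bf_y\in\ker D$, identity (2.2) gives
$$
\|M_be_b\|=O(b),\qquad \langle M_be_b,e_b\rangle=\frac\beta{\sqrt\Lambda}\langle\mathbf 1_B,L_be_b\rangle=\pi c^2b+O(b^2). \tag{3.2}
$$
In the limit, $M_0\ge0$ and $M_0e_0=0$.

The form of $L_0$ vanishes identically on $\ker M_0$, and this space meets $\ker L_0$ trivially by Lemma 2.2. Since $n^-(L_0)=1$ in $Y_e^+$, we conclude that $\ker M_0=\mathbb Re_0$.

For small $b$, the operator $M_b$ therefore has a simple lowest eigenvalue $\epsilon_b$, with an eigenvector $\hat e_b\to e_0$. The rest of its spectrum is bounded below by a positive constant. By (3.2), the component of $e_b$ orthogonal to $\hat e_b$ is $O(b)$. Hence
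$$
\epsilon_b\|e_0\|^2=\pi c^2b\,(1+o(1)). \tag{3.3}
$$

**Step 3. The upper bound.** Let $\eta>0$. By Lemma 2.2, $D$ has dense range in $L^2(B^c)$. So there is $g_1\in X_o^+\cap\operatorname{Dom}D$, supported outside $B$, such that
$$
r_1:=Dg_1+\partial_y\psi_0\mathbf 1_{B^c}\quad\text{satisfies}\quad\|r_1\|\le\eta .
$$
Take $g=\sqrt\Lambda\,x\mathbf 1_B+\sqrt b\,g_1$. Then $g\to g_0$ and $Dg=e_b+\sqrt b\,r_1$. By (3.2) and $L_b\le1$,
$$
\langle L_bDg,Dg\rangle\le b(\pi c^2+\eta^2)+o(b).
$$
Lemma 3.1, followed by $\eta\to0$, gives $\limsup\gamma^2/b\le\pi c^2/m$.

**Step 4. The lower bound.** Take any sequence $b\to0$. Let $h_b$ be a minimizer in Lemma 3.1 with $\|h_b\|=1$, and pass to a subsequence with $h_b\rightharpoonup h$. Since $L_0^{-1}-1$ is compact,
$$
0\le\limsup\big(-\langle L_b^{-1}h_b,h_b\rangle\big)=-\langle L_0^{-1}h,h\rangle-(1-\|h\|^2).
$$
In particular $h\ne0$.

By Step 3, $\langle M_bDh_b,Dh_b\rangle=O(b)$. Step 2 then shows that the orthogonal decomposition of $Dh_b$ has the form $t_b\hat e_b+O(\sqrt b)$, with $t_b$ bounded. Along a further subsequence $t_b\to t$, so that $Dh=te_0$. As $D$ is injective on $X_o^+$, we get $h=tg_0$ with $t\ne0$. By (3.3),
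$$
\liminf\frac{\gamma^2}b\ge\frac{\pi c^2t^2}{mt^2}=\frac{\pi c^2}m .
$$
This completes the proof. ∎

## 4. Nonlinear orbital instability

For Euler flows on compact domains, the passage from linear to nonlinear instability is due to Lin [L2]; see [CGLZ] for the sphere. Those proofs estimate derivatives of the linearized flow. Here the domain is unbounded and $\zeta_0$ is only Lipschitz. We keep the full transport term in a unitary propagator and use an invariant cone, so that no regularity of the eigenfunction is needed.

Let $\zeta$ be a smooth solution and set $\omega(t)=\zeta(t,\cdot+(ct,0))-\zeta_0$. With the notation (3.1),
$$
\partial_t\omega=(\mathcal S-u\cdot\nabla)\omega+\mathcal C\omega,\qquad u=(\partial_yG\omega,-\partial_xG\omega),\qquad\|u\|_{L^4}\le C\|\omega\| .
$$
Regard $u$ as given. The total transporting velocity is smooth and divergence-free. Thus $\mathcal S-u\cdot\nabla$ generates a unitary propagator $S_u(t,t')$ on $L^2$. Let $U(t,t')$ be the propagator obtained by adding $\mathcal C$. Then
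$$
\omega(t)=U(t,t')\omega(t'),\qquad\|U(t,t')\|\le e^{\|\mathcal C\||t-t'|}. \tag{4.1}
$$

**Lemma 4.1.** *For every $T>0$ there is $\varepsilon>0$ with the following property. If $\|u(t)\|_{L^4}\le\varepsilon$ on $[t_0,t_0+T]$, then*
$$
\|U(t_0+T,t_0)-e^{T\mathcal L}\|\le3 .
$$

*Proof.* We may take $t_0=0$. Let $E(t,t')=S_u(t,t')-e^{(t-t')\mathcal S}$, so that $\|E\|\le2$.

The group $e^{t\mathcal S}$ is bounded on $H^1\cap W^{1,4}$ for $|t|\le T$. Indeed, the field of $D$ is Lipschitz and $\partial_xG$ is convolution with an $L^1$ kernel. For $f\in H^1\cap W^{1,4}$, Duhamel's formula gives
$$
\|E(t,t')f\|\le\Big|\int_{t'}^t\|u(\tau)\cdot\nabla e^{(\tau-t')\mathcal S}f\|\,d\tau\Big|\le C_{T,f}\,\varepsilon,\qquad t,t'\in[0,T].
$$
This also applies to $E(t,t')^*=E(t',t)$. Approximate $\mathcal C$ and $\mathcal C^*$ in norm by finite-rank operators with range in $H^1\cap W^{1,4}$. We obtain
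$$
\|E\mathcal C\|+\|\mathcal CE\|\le\eta(\varepsilon),
$$
where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$, uniformly in $u$, $t$ and $t'$.

Now put $V(t)=U(t,0)-e^{t\mathcal L}-E(t,0)$. Subtracting the Duhamel formulas for $U$ and $e^{t\mathcal L}$ gives
$$
V(t)=\int_0^t\Big(E(t,\tau)\,\mathcal Ce^{\tau\mathcal L}+S_u(t,\tau)\,\mathcal CE(\tau,0)+S_u(t,\tau)\,\mathcal CV(\tau)\Big)d\tau .
$$
By Grönwall's inequality, $\|V(T)\|\le C_T\,\eta(\varepsilon)$. This is at most $1$ for small $\varepsilon$. ∎

*Proof of Theorem 1.3.* Let $e$ be a real unit eigenfunction of $\mathcal L$ for $\gamma$. Write the corresponding spectral projection as $\Pi f=\langle\ell,f\rangle e$, with $\ell\in L^2$. The operator $e^{t\mathcal L}-e^{t\mathcal S}$ is compact, so the essential growth bound of $e^{t\mathcal L}$ is zero. By Theorem 1.1 and [EN, Theorem V.3.1],
$$
\|e^{t\mathcal L}(1-\Pi)\|\le C_0e^{\gamma t/2},\qquad t\ge0 .
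$$

**Step 1. Growth in a cone.** Let $A=\|\ell\|+\|1-\Pi\|$, and fix $T$ so large that
$$
e^{\gamma T}-6A\ge\max\{2,\ C_0e^{\gamma T/2}+6A\}.
$$
Write $\omega_j=\omega(jT)$ and $\alpha_j=\langle\ell,\omega_j\rangle$. We say that $\omega_j$ lies in the cone if $\|(1-\Pi)\omega_j\|\le|\alpha_j|$. In that case $\|\omega_j\|\le2|\alpha_j|$.

By (4.1), there is $\varepsilon_1>0$ such that Lemma 4.1 applies on $[jT,(j+1)T]$ whenever $\omega_j$ lies in the cone and $|\alpha_j|\le\varepsilon_1$. We then have
$$
|\alpha_{j+1}|\ge(e^{\gamma T}-6A)|\alpha_j|,\qquad\|(1-\Pi)\omega_{j+1}\|\le(C_0e^{\gamma T/2}+6A)|\alpha_j| .
$$
So $\omega_{j+1}$ lies in the cone, and $2|\alpha_j|\le|\alpha_{j+1}|\le C_1|\alpha_j|$. The upper bound follows from (4.1).

Choose $\tilde e\in C_c^\infty$ in the interior of the cone, with $\|\tilde e\|_{H^1}=1/2$. Take
$$
\zeta(0)=\tilde\zeta_0+\delta\tilde e,
$$
where $\tilde\zeta_0$ is a mollification of $\zeta_0$ with $\|\tilde\zeta_0-\zeta_0\|_{H^1}\le\delta^2$. For small $\delta$, $\omega_0$ lies in the cone, $\|\omega_0\|_{H^1}\le\delta$, and $|\alpha_0|$ is comparable to $\delta$.

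Fix $\varepsilon_2\le\varepsilon_1$, to be chosen independently of $\delta$. After $j=O(|\ln\delta|)$ steps, we reach an $\omega_j$ in the cone with
$$
\varepsilon_2\le|\alpha_j|\le C_1\varepsilon_2 .
$$

**Step 2. Distance to the orbit.** Let $d_\xi=\zeta_0(\cdot-\xi)-\zeta_0$. Since $\zeta_0\in H^1$ is nonzero,
$$
\|d_\xi\|_E\ge c_0\min(|\xi|,1),\qquad\|d_\xi\|\le C|\xi| .
$$
Since $\mathcal L\nabla\zeta_0=0$, we have $\langle\ell,\nabla\zeta_0\rangle=0$. Hence $\langle\ell,d_\xi\rangle=o(|\xi|)$ as $\xi\to0$.

We only need to consider $\xi$ with $\|\omega_j-d_\xi\|_E\le|\alpha_j|$. For such $\xi$, and $\varepsilon_2$ small enough, the bounds above give $|\xi|\le C|\alpha_j|$, and then
$$
|\langle\ell,d_\xi\rangle|\le\tfrac14|\alpha_j|,\qquad\|\omega_j-d_\xi\|\le C_2|\alpha_j| .
$$
Fix $\tilde\ell\in H^1$ with $\|\ell-\tilde\ell\|\le1/(4C_2)$. Then
$$
\tfrac12|\alpha_j|\le|\langle\tilde\ell,\omega_j-d_\xi\rangle|\le C\|\tilde\ell\|_{H^1}\|\omega_j-d_\xi\|_E .
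$$
So the distance from $\zeta(jT)$ to the translates of $\zeta_0$ is at least a fixed multiple of $\varepsilon_2$. ∎

## 5. Nonlinear orbital stability under symmetric perturbations

We use Arnold's energy–Casimir method. In this section functions are odd in $y$, and all integrals and norms are taken over $\mathbb H=\{y>0\}$.

In $\mathbb H$, we have $q_0<0$ inside $B$ and $q_0>0$ outside $\overline B$. Write $z_-=\max(-z,0)$. The half-plane is invariant under the flow of an odd solution, so
$$
N(\zeta)=\int(\zeta+\beta y)_-^2
$$
is conserved. It is finite because $(\zeta+\beta y)_-\le|\zeta|$. The functional
$$
\mathcal H(\zeta)=\frac1{2b}\|\zeta\|^2-\frac12\|\zeta\|_E^2-\frac\mu2N(\zeta),\qquad\mu=\frac1b-\frac1\Lambda>0,
$$
is therefore conserved too. Both $N$ and $\mathcal H$ are invariant under translations in $x$.

The first variation of $\mathcal H$ at $\zeta_0$ is $\zeta_0/b+\psi_0+\mu(q_0)_-$, which vanishes by (1.2). Hence
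$$
\mathcal R(\omega):=\mathcal H(\zeta_0+\omega)-\mathcal H(\zeta_0)=\int\rho(\omega)-\frac12\langle G\omega,\omega\rangle,
$$
where
$$
\rho(\omega)=\frac{\omega^2}{2b}-\frac\mu2\Big((q_0+\omega)_-^2-(q_0)_-^2+2(q_0)_-\,\omega\Big).
$$
The expression in parentheses lies between $0$ and $\omega^2$. Thus
$$
\frac{\omega^2}{2\Lambda}\le\rho(\omega)\le\frac{\omega^2}{2b},\qquad\text{and}\qquad\rho(\omega)=\frac{\omega^2}{2a}\ \text{ where }|\omega|\le|q_0| . \tag{5.1}
$$
We also have
$$
\mathcal N(\omega):=N(\zeta_0+\omega)-N(\zeta_0)=2\langle q_0\mathbf 1_B,\omega\rangle+O(\|\omega\|^2). \tag{5.2}
$$

**Lemma 5.1.** *There are $\delta_1,C>0$ such that, if $\|\omega\|\le\delta_1$ and $\omega\perp\partial_x\zeta_0$, then*
$$
\|\omega\|^2\le C\big(|\mathcal R(\omega)|+\mathcal N(\omega)^2\big).
$$

*Proof.* Suppose not. Then there are $\omega_n=\varepsilon_nh_n\perp\partial_x\zeta_0$ with $\|h_n\|=1$, $\varepsilon_n\to0$, and
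$$
\mathcal R(\omega_n)=o(\varepsilon_n^2),\qquad\mathcal N(\omega_n)=o(\varepsilon_n).
$$
Let $E_n=\{|\omega_n|>|q_0|\}$. Split $h_n=h_n'+h_n''$, with $h_n''=h_n\mathbf 1_{E_n}$.

We claim that $h_n''\to0$ in $H^{-1}$. The explicit form of $\Psi$ gives $|q_0|\ge c_1y\min(|r-1|,1)$. For $\eta\in(0,1)$, the set $E_n$ is therefore contained in the union of three sets:

- the strip $\{y<\eta\}$;
- the annulus $\{|r-1|<\eta\}$;
- the set $\{|\omega_n|>c_1\eta^2\}$, whose measure tends to zero.

Use the trace inequality on the strip, and $H^1\subset L^4$ on the other two sets. Letting $n\to\infty$ and then $\eta\to0$, we find
$$
\sup_{\|\phi\|_{H^1}\le1}\|\phi\|_{L^2(E_n)}\to0 .
$$
This proves the claim. In particular, $h_n''\rightharpoonup0$ in $L^2$.

By the claim and (5.1),
$$
o(1)=\frac{2\mathcal R(\omega_n)}{\varepsilon_n^2}\ge\Big\langle L\frac{h_n'}{\sqrt a},\frac{h_n'}{\sqrt a}\Big\rangle+\frac{\|h_n''\|^2}\Lambda-o(1).
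$$
By (5.2) and the weak convergence of $h_n''$, both $\langle h_n',q_0\mathbf 1_B\rangle$ and $\langle h_n',\partial_x\zeta_0\rangle$ tend to zero.

Under the two exact constraints, the quadratic form is coercive. This follows from Proposition 2.4(ii) and the positivity of the essential spectrum, since the second constraint excludes $f_x$. The first term on the right is thus at least $c_2\|h_n'\|^2-o(1)$, for some $c_2>0$. It follows that $\|h_n'\|^2+\|h_n''\|^2\to0$, which contradicts $\|h_n\|=1$. ∎

*Proof of Theorem 1.4.* Let $\delta=\|\zeta(0)-\zeta_0\|$. Let $d(t)$ be the distance from $\zeta(t)$ to the $x$-translates of $\zeta_0$; it is a continuous function of $t$. We may assume that $\delta_1<\|\zeta_0\|/2$.

As long as $d(t)\le\delta_1$, the distance is attained. After a translation we can then write $\zeta(t)=\zeta_0+\omega$, with $\|\omega\|=d(t)$ and $\omega\perp\partial_x\zeta_0$. By conservation, (5.1) and (5.2),
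$$
|\mathcal R(\omega)|\le C\delta^2,\qquad|\mathcal N(\omega)|\le C\delta .
$$
Lemma 5.1 gives $d(t)\le C\delta$. If $\delta$ is small, continuity shows that this bound holds for all $t$. ∎
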